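\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{questintro}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
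\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Absolute integral closures of coherent regular rings]{Absolute integral closures and the direct summand theorem over coherent regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the absolute integral closure of a coherent regular domain of prime characteristic is faithfully flat over it. The noetherian case is due to Hochster and Huneke, and the case of algebras essentially of finite presentation over a valuation ring was obtained recently by Lyu. We assume neither a presentation over a base ring nor a bound on the weak global dimension. It follows that the direct summand theorem holds for all coherent regular rings containing a field. In prime characteristic we also obtain purity of the branch locus, the Brian\c{c}on--Skoda theorem, and a characterization of regularity in the style of Kunz. In mixed characteristic, we prove the direct summand theorem only under two additional hypotheses.
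\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Hochster's direct summand conjecture predicted that a noetherian regular ring splits off, as a module, from each of its finite ring extensions. Hochster proved it for rings containing a field \cite{Ho}, Heitmann in dimension three \cite{He}, and Andr\'e in general \cite{An}. In prime characteristic a much stronger statement is available. For a domain $R$, let $R^+$ denote its \emph{absolute integral closure}, that is, its integral closure in an algebraic closure of the fraction field. Hochster and Huneke \cite{HH92} showed that $R^+$ is a big Cohen--Macaulay algebra if $R$ is an excellent local domain of characteristic $p$, and hence that $R^+$ is flat if $R$ is also regular. Huneke and Lyubeznik \cite{HL} gave a simpler proof, which covers all noetherian regular local rings, and separable versions were obtained in \cite{Si} and \cite{SS}.

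Regularity makes sense beyond noetherian rings. Following Bertin, a coherent ring is \emph{regular} if all of its finitely generated ideals have finite projective dimension, see \cite[\S 6.2]{Gl}. Every coherent ring of finite weak global dimension is regular, and so in particular are the valuation rings. Antieau and Datta \cite{AD} proved the direct summand theorem for valuation rings and for smooth algebras over them. The most general result in this direction known to us is the following one.

\begin{thmintro}\label{T:Lyu}\emph{(Lyu \cite[\S\S 1.3--1.4]{Ly})}
Let $R$ be a local ring of finite weak global dimension which is essentially of finite presentation over a valuation ring. Then every finite and finitely presented ring extension of $R$ splits. If $R$ has characteristic $p$, then $R^+$ is flat over $R$.
\end{thmintro}

The proofs in \cite{Ly} use the presentation over a valuation ring in order to approximate $R$ by noetherian rings, to which the known results are applied. The conclusions, on the other hand, refer only to $R$. This leads to the following question.

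\begin{questintro}\label{Q}
Let $R$ be an arbitrary coherent regular ring.
\begin{enumerate}
\item[(a)] If $R$ is a domain of characteristic $p$, is $R^+$ flat over $R$?
\item[(b)] Does every finite and finitely presented ring extension of $R$ split?
\end{enumerate}
\end{questintro}

Our main result settles part (a).

\begin{thmintro}\label{T:B}\emph{(Theorem~\ref{T:flat})}
Let $R$ be a coherent regular domain of characteristic $p$, and let $L$ be a separably closed algebraic extension of its fraction field. Then the integral closure of $R$ in $L$ is faithfully flat over $R$. In particular, $R^+$ is faithfully flat over $R$.
\end{thmintro}

Combined with the classical trace argument in characteristic zero, this settles part (b) in equal characteristic.

\begin{thmintro}\label{T:C}\emph{(Theorem~\ref{T:summand})}
Let $R$ be a coherent regular ring containing a field. Then every integral ring extension $R\subseteq S$ is pure. If $S$ is a finitely presented $R$-module, then $R$ is a direct summand of $S$.
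\end{thmintro}

Several standard tools are missing in this generality. Krull's intersection theorem fails, and with it the usual tight closure arguments (Example~\ref{E:val}). The proof in \cite{HL} uses induction on the Krull dimension and local duality in order to arrive at a module of finite length. A coherent regular local ring may have infinite Krull dimension and infinite weak global dimension, and it need not have any non-zero finitely presented module of finite length.

We proceed as follows. To a finite extension $S$ of $R$ we attach the fibre $Y(S)$ of the evaluation map
$$S\longrightarrow \RHom_R(\Hom_R(S,R),R),$$
in which only the outer dual is derived. The cohomology modules of $Y(S)$ are the obstructions to higher torsion-freeness of Auslander and Bridger \cite{AB}. They are finitely presented, and we show that they inherit a Frobenius action from $S$. After taking the direct limit over $S$, each class in the lowest non-zero cohomology can be identified with a local cohomology class of $R^+$. Such a class vanishes by a form of the equational lemma of \cite{HH92} and \cite{HL}. Thus the only induction is on the cohomological degree.

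Theorem~\ref{T:B} has further consequences in characteristic $p$. It yields a Kunz-type characterization of regularity for a class of coherent local rings which includes those of finite Krull dimension and those studied in \cite{Ly} (Theorem~\ref{T:kunz}). It also gives purity of the branch locus (Corollary~\ref{C:purity}) and the Brian\c{c}on--Skoda theorem (Corollary~\ref{C:BS}).

We do not settle Question~\ref{Q}(b) in mixed characteristic. There we prove it for rings which are quasisyntomic and satisfy Krull's intersection theorem for finitely generated ideals (Theorem~\ref{T:mixed}). This does not contain the mixed characteristic case of Theorem~\ref{T:Lyu}.

Section~\ref{S:reg} treats depth over coherent regular rings and gives a flatness criterion. Section~\ref{S:frob} contains two lemmas on Frobenius actions. In Section~\ref{S:main} we construct the complexes $Y(S)$ and prove Theorem~\ref{T:B}, and in Section~\ref{S:appl} we derive its consequences. Section~\ref{S:mixed} deals with mixed characteristic and ends with examples concerning the hypotheses.

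\subsection*{Conventions}
All rings are commutative, and $p$ is a prime number. Complexes are graded cohomologically, and $\Der^{\geq c}$ is the class of complexes with zero cohomology in degrees below $c$. We write $M^*=\Hom_R(M,R)$. A ring map $R\to S$ is \textbf{pure} if $M\to M\otimes_RS$ is injective for all $R$-modules $M$. It suffices to check this for finitely presented $M$.

\section{Depth over coherent regular rings}\label{S:reg}

\subsection{Local cohomology}
Let $J=(x_1,\dots,x_n)$ be a finitely generated ideal of a ring $R$. For $\sigma\subseteq\{1,\dots,n\}$ put $x_\sigma=\prod_{j\in\sigma}x_j$. The \v{C}ech complex $\check{C}(x)$ has the module $\bigoplus_{|\sigma|=i}R[1/x_\sigma]$ in degree $i\geq0$. Given a complex $X$, we set
$$\RG_J(X)=\check{C}(x)\otimes_RX,\qquad H^i_J(X)=H^i(\RG_J(X)),$$
$$\depth_J(X)=\inf\{i\mid H^i_J(X)\neq0\}.$$
Up to quasi-isomorphism, $\RG_J(X)$ depends only on $\sqrt J$. Its cohomology is $J$-power torsion, and commutes with direct limits and flat base change. If $I\supseteq J$ is finitely generated, then $\RG_I\RG_J\simeq\RG_I$.

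\begin{lem}\label{L:cech}
\begin{enumerate}
\item[(i)] If $X\in\Der^{\geq c}$, then $\RG_J(X)\in\Der^{\geq c}$, and the natural map $H^c_J(X)\to H^c(X)$ is an isomorphism onto the $J$-power torsion submodule.
\item[(ii)] Let $E$ be either a module killed by $J$ or the Koszul complex on $x_1,\dots,x_n$. Then $\RHom_R(E,\RG_J(X))\simeq\RHom_R(E,X)$.
\item[(iii)] If $X$ is a module and $a\in\sqrt J$ is a non-zero-divisor on $X$, then $\depth_J(X/aX)=\depth_J(X)-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because $\check{C}(x)$ is a bounded complex of flat modules in non-negative degrees, beginning with $R\to\bigoplus_jR[1/x_j]$.

The cone of $\RG_J(X)\to X$ is a finite extension of shifts of the complexes $X[1/x_\sigma]$ with $\sigma\neq\emptyset$. The element $x_\sigma$ acts invertibly on $X[1/x_\sigma]$, and it acts as zero on $E$ in the derived category. This gives (ii).

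Part (iii) follows from the long exact sequence, since $a$ cannot act injectively on a non-zero $J$-power torsion module.
\end{proof}

\subsection{Regular rings}
\begin{definition}
A coherent ring $R$ is \textbf{regular} if every finitely generated ideal has finite projective dimension. Equivalently, every finitely presented $R$-module is a perfect complex.
\end{definition}

Over a coherent ring, the finitely presented modules are closed under kernels, cokernels and $\Ext$, and their annihilators are finitely generated. Localizations of coherent regular rings are coherent regular. A coherent regular local ring is an integrally closed domain. We refer to \cite[Chapter 2 and \S 6.2]{Gl} for these facts.

The next two lemmas belong to the classical theory of finite free resolutions, cf.\ \cite{No}. We include proofs in the form that we need.

\begin{lem}\label{L:AB}
Let $(R,\mm)$ be a coherent regular local ring, and let $I$ be a finitely generated ideal with $\sqrt I=\mm$ and $c=\depth_I(R)<\infty$. Then every finitely presented $R$-module has projective dimension at most $c$.
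\end{lem}
\begin{proof}
Let $P$ be a minimal free resolution of a finitely presented module $M\neq0$, and let $n$ be its length. Put $H=H^c_I(R)$. Since $\RG_I(M)\simeq P\otimes_R\RG_I(R)$, we have
$$H^{c-n}_I(M)\simeq\ker(P^{-n}\otimes_RH\to P^{-n+1}\otimes_RH).$$
The entries of the last differential of $P$ generate a finitely generated ideal contained in $\sqrt I$. This ideal kills a non-zero element of $H$. Hence the kernel is non-zero, which forces $c-n\geq0$.
\end{proof}

\begin{lem}\label{L:grade}
Let $R$ be a coherent regular ring, $M$ a finitely presented module, and $J=\Ann\Ext^j_R(M,R)$. Then $\depth_J(R)\geq j$.
\end{lem}
\begin{proof}
We may suppose that $c=\depth_J(R)$ is finite. Let $K$ be the Koszul complex on generators of $J$, placed in non-positive degrees. By Lemma~\ref{L:cech}(ii),
$$N:=H^c\RHom_R(K,R)\simeq\Hom_R(R/J,H^c_J(R)).$$
The first description shows that $N$ is finitely presented, and the second that $N\neq0$. Put $I=\Ann N\supseteq J$, and let $\pp$ be a prime minimal over $I$.

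Since $\RG_I\simeq\RG_I\RG_J$, Lemma~\ref{L:cech}(i) shows that $\RG_I(R_\pp)\in\Der^{\geq c}$ and that $H^c_I(R_\pp)$ contains $N_\pp\neq0$. So $\depth_I(R_\pp)=c$, and $M_\pp$ has projective dimension at most $c$ by Lemma~\ref{L:AB}. As $\pp\supseteq J$, we have $\Ext^j_{R_\pp}(M_\pp,R_\pp)\neq0$. Therefore $j\leq c$.
\end{proof}

\subsection{A flatness criterion}
\begin{prop}\label{P:criterion}
Let $R$ be a coherent regular ring, $M$ a finitely presented module, and $X$ any module. Suppose that $\depth_J(X)\geq\depth_J(R)$ for all finitely generated ideals $J\supseteq\Ann M$. Then $\Tor^R_i(M,X)=0$ for all $i>0$.
\end{prop}
\begin{proof}
Since $M$ is perfect, $M\Lotimes_RX\simeq\RHom_R(\RHom_R(M,R),X)$. This complex is a finite extension of the complexes $\RHom_R(E_j,X)[j]$, where $E_j=\Ext^j_R(M,R)$. Let $J=\Ann E_j$. By Lemma~\ref{L:grade} and the hypothesis, $\RG_J(X)\in\Der^{\geq j}$. Lemma~\ref{L:cech}(ii) now gives $\RHom_R(E_j,X)[j]\in\Der^{\geq0}$. Thus $M\Lotimes_RX\in\Der^{\geq0}$.
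\end{proof}

If $R$ has characteristic $p$, we denote its Frobenius endomorphism by $F$, and the restriction and extension of scalars along it by $F_*$ and $F^*$. The following extension of one half of Kunz's theorem \cite{Ku} is known, cf.\ \cite{MW}.

\begin{cor}\label{C:frobenius}
The Frobenius endomorphism of a coherent regular ring of characteristic $p$ is flat.
\end{cor}
\begin{proof}
The ideals $J$ and $F(J)R$ have the same radical, so $\depth_J(F_*R)=\depth_J(R)$. Apply Proposition~\ref{P:criterion} to $X=F_*R$.
\end{proof}

\section{Frobenius actions}\label{S:frob}

In this section all rings have characteristic $p$. A \textbf{Frobenius action} on an $R$-module $N$ is an additive map $\varphi\colon N\to N$ with $\varphi(ry)=r^p\varphi(y)$. A Frobenius action on a complex $X$ consists of actions on the terms which commute with the differential. It induces an action on $\RG_J(X)$ by the rule $y/x_\sigma^e\mapsto\varphi(y)/x_\sigma^{pe}$, and the map $\RG_J(X)\to X$ is equivariant. An $R$-algebra always carries the action $s\mapsto s^p$.

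\begin{definition}
An element $y\in N$ is \textbf{$\varphi$-integral} if
$$\varphi^m(y)+a_{m-1}\varphi^{m-1}(y)+\dots+a_0y=0$$
for some $m\geq1$ and $a_0,\dots,a_{m-1}\in R$.
\end{definition}

\begin{lem}\label{L:integral}
Let $R$ be any ring, and let $N$ be a finitely generated module with a Frobenius action. Then every element of $N$ is $\varphi$-integral.
\end{lem}
\begin{proof}
Given $y\in N$, choose generators $y=y_1,\dots,y_r$, and write $\varphi(y_i)=\sum_ja_{ij}y_j$. The subring $T=\Fp[a_{ij}]$ of $R$ is noetherian, and the finitely generated $T$-module $\sum_iTy_i$ is stable under $\varphi$. Hence the ascending chain of $T$-submodules $\sum_{e<m}T\varphi^e(y)$, $m\geq1$, stabilizes.
\end{proof}

The next statement is a form of the equational lemma of \cite{HH92} and \cite{HL}, with the separable refinement of \cite{Si} and \cite{SS}.

\begin{lem}\label{L:equational}
Let $B$ be an integrally closed domain whose fraction field $L$ is separably closed, and let $J\neq0$ be a finitely generated ideal of $B$. Then every $\varphi$-integral element of $H^i_J(B)$ is zero.
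\end{lem}
\begin{proof}
Choose non-zero generators $x_1,\dots,x_n$ of $J$. Let $y\in H^i_J(B)$ satisfy an equation as above. A power of $x_1$ kills $y$. Adding this power to $a_0$ if necessary, we may assume that $a_0\neq0$. The additive polynomial
$$g(Z)=Z^{p^m}+a_{m-1}Z^{p^{m-1}}+\dots+a_0Z$$
defines an endomorphism of $\check{C}(x)$ as a complex of abelian groups, and the induced map on cohomology kills $y$.

For $b\in B[1/x_\sigma]$, the polynomial $g(Z)-b$ is monic and separable. Its roots lie in $L$, and hence in the integrally closed ring $B[1/x_\sigma]$. Thus $g$ is surjective on $B[1/x_\sigma]$. Its kernel is the group $W\subseteq B$ of all roots of $g$, which does not depend on $\sigma$.

Consequently $g$ is surjective on $\check{C}(x)$, and its kernel is, up to a shift, the augmented cochain complex of an $(n-1)$-simplex with coefficients in $W$. The latter is acyclic. So $g$ is bijective on cohomology, and $y=0$.
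\end{proof}

\section{Flatness of the absolute integral closure}\label{S:main}

Throughout this section, $R$ is a coherent regular ring of characteristic $p$, and $R\to\mathbf{I}$ is a fixed injective resolution.

\subsection{The complexes $C(M)$ and $Y(M)$}
For a finitely presented module $M$, put
$$C(M)=\Hom_R(M^*,\mathbf{I}).$$
Evaluation gives a chain map $\mathrm{ev}\colon M\to M^{**}\to C(M)$, and we let
$$Y(M)=\operatorname{Cone}(\mathrm{ev})[-1].$$
Both $C$ and $Y$ are covariant functors with values in the category of complexes.

\begin{lem}\label{L:CY}
Let $M$ be a finitely presented module.
\begin{enumerate}
\item[(i)] If $X\in\Der^{\geq c}$, then $X\Lotimes_RC(M)\in\Der^{\geq c}$.
\item[(ii)] We have $Y(M)\in\Der^{\geq0}$. For each $i\geq0$ the module $H^i(Y(M))$ is finitely presented, and its annihilator $J$ satisfies $\depth_J(R)\geq i+1$.
\end{enumerate}
\end{lem}
\begin{proof}
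(i) The module $M^*$ is finitely presented, hence perfect. Therefore $X\Lotimes_RC(M)\simeq\RHom_R(M^*,X)$, which belongs to $\Der^{\geq c}$.

(ii) The complex $Y(M)$ has no terms in negative degrees. Choose a presentation $P_1\to P_0\to M\to0$ by finite free modules, and define the transpose $D$ by the exact sequence
$$0\to M^*\to P_0^*\to P_1^*\to D\to0.$$
By \cite{AB}, the kernel and the cokernel of $M\to M^{**}$ are $\Ext^1_R(D,R)$ and $\Ext^2_R(D,R)$. These two modules are $H^0(Y(M))$ and $H^1(Y(M))$. For $i\geq2$ we have
$$H^i(Y(M))\simeq\Ext^{i-1}_R(M^*,R)\simeq\Ext^{i+1}_R(D,R).$$
So $H^i(Y(M))\simeq\Ext^{i+1}_R(D,R)$ for all $i\geq0$, and Lemma~\ref{L:grade} applies.
\end{proof}

\subsection{The Frobenius action on $Y(S)$}
\begin{lem}\label{L:action}
Let $S$ be an $R$-algebra which is finitely presented as a module. Then $C(S)$ and $Y(S)$ carry Frobenius actions such that the chain maps $Y(S)\to S$ and $S\to C(S)$ are equivariant. The chain maps induced by a homomorphism $S\to S'$ of such algebras are equivariant as well.
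\end{lem}
\begin{proof}
Identify $F^*R$ with $R$ by $r\otimes a\mapsto ra^p$. By Corollary~\ref{C:frobenius}, the complex $F^*\mathbf{I}$ is a resolution of $R$. We fix a chain map $\theta\colon F^*\mathbf{I}\to\mathbf{I}$ extending the identity of $R$.

Since $F$ is flat and $S$ is finitely presented, the natural map $F^*(S^*)\to(F^*S)^*$ is an isomorphism. Dualizing the $R$-linear map $F^*S\to S$, $r\otimes s\mapsto rs^p$, we thus obtain an $R$-linear map
$$\gamma_S\colon S^*\to F^*(S^*),$$
natural in the algebra $S$. Explicitly, $\gamma_S(u)=\sum_jr_j\otimes u_j$ means that
\begin{equation}\label{E:gamma}
u(s^p)=\sum_jr_ju_j(s)^p\quad\text{for all }s\in S.
\end{equation}
For $\lambda\in\Hom_R(S^*,\mathbf{I}^k)$, define
$$\varphi(\lambda)=\theta\circ F^*(\lambda)\circ\gamma_S\in\Hom_R(S^*,\mathbf{I}^k).$$
The map $\varphi$ is additive, and $\varphi(r\lambda)=r^p\varphi(\lambda)$. It commutes with the differential because $\theta$ does, and it is natural in $S$ because $\gamma_S$ is. Equation \eqref{E:gamma} says that $\varphi(\mathrm{ev}(s))=\mathrm{ev}(s^p)$. Hence $\mathrm{ev}$ is equivariant, and we let $\varphi$ act componentwise on its cone.
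\end{proof}

\subsection{The main theorem}
\begin{thm}\label{T:flat}
Let $R$ be a coherent regular domain of characteristic $p$. Let $L$ be a separably closed algebraic extension of its fraction field, and let $B$ be the integral closure of $R$ in $L$. Then $B$ is faithfully flat over $R$.
\end{thm}
\begin{proof}
The ring $B$ is an integrally closed domain with fraction field $L$, and it is the directed union of its finite $R$-subalgebras $S$. Each $S$ is finitely generated and torsion-free, so it embeds into a finite free $R$-module. By coherence, $S$ is finitely presented. Put
$$C=\varinjlim_SC(S),\qquad Y=\varinjlim_SY(S).$$
We obtain a triangle
\begin{equation}\label{E:triangle}
Y\to B\to C\to Y[1].
\end{equation}
By Lemma~\ref{L:action}, the complex $Y$ carries a Frobenius action for which the chain maps $Y(S)\to Y$ and $Y\to B$ are equivariant. By Lemma~\ref{L:CY}(i) and exactness of direct limits,
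\begin{equation}\label{E:C}
X\in\Der^{\geq c}\implies X\Lotimes_RC\in\Der^{\geq c}.
\end{equation}

We claim that $Y\in\Der^{\geq i}$ for all $i\geq0$. The case $i=0$ follows from Lemma~\ref{L:CY}(ii). Assume that $Y\in\Der^{\geq i}$, and let $y\in H^i(Y)$. We show that $y=0$ in three steps.

\textbf{Step I.} The class $y$ is $\varphi$-integral.

Choose $S$ such that $y$ lies in the image of $H^i(Y(S))\to H^i(Y)$. This map is equivariant, and its source is finitely generated by Lemma~\ref{L:CY}(ii). So Lemma~\ref{L:integral} applies.

\textbf{Step II.} The class $y$ can be viewed as a local cohomology class of $B$.

Let $J=\Ann H^i(Y(S))$. This ideal is finitely generated and kills $y$. By Lemma~\ref{L:CY}(ii) we have $\RG_J(R)\in\Der^{\geq i+1}$, and in particular $J\neq0$. Then \eqref{E:C} gives $\RG_J(C)\in\Der^{\geq i+1}$. It follows from \eqref{E:triangle} that
$$H^i_J(Y)\to H^i_J(B)$$
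is an isomorphism. On the other hand, $Y\in\Der^{\geq i}$. By Lemma~\ref{L:cech}(i), the map $H^i_J(Y)\to H^i(Y)$ is injective, and $y$ is the image of an element $\tilde y\in H^i_J(Y)$.

\textbf{Step III.} The class $y$ is zero.

Both maps in Step II are equivariant and injective. By Step I, the element $\tilde y$ is $\varphi$-integral, and therefore so is its image in $H^i_J(B)=H^i_{JB}(B)$. This image vanishes by Lemma~\ref{L:equational}. Hence $\tilde y=0$ and $y=0$.

The claim is proved, so $Y$ is acyclic and $B\to C$ is a quasi-isomorphism. By \eqref{E:C}, we have $N\Lotimes_RB\in\Der^{\geq0}$ for every $R$-module $N$. This means that $B$ is flat. It is faithfully flat by lying over.
\end{proof}

\section{Applications in equal characteristic}\label{S:appl}

\subsection{The direct summand theorem}
\begin{thm}\label{T:summand}
Let $R$ be a coherent regular ring such that each of its local rings contains a field. Then every integral ring extension $R\subseteq S$ is pure. If $S$ is a finitely presented $R$-module, then $R$ is a direct summand of $S$.
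\end{thm}
\begin{proof}
Purity can be checked after localizing at the primes of $R$. So we may assume that $R$ is a local integrally closed domain containing a field. Factoring out a prime of $S$ lying over $0$, we obtain a homomorphism of $R$-algebras $S\to R^+$. It is therefore enough to show that $R\to R^+$ is pure.

In characteristic $p$, this map is faithfully flat by Theorem~\ref{T:flat}. In characteristic zero, let $K$ be the fraction field of $R$. The normalized traces $[K':K]^{-1}\operatorname{Tr}_{K'/K}$ of the finite extensions $K'/K$ are compatible. Since $R$ is integrally closed and contains $\mathbb{Q}$, they define a retraction $R^+\to R$.

The last assertion holds because a pure monomorphism with finitely presented cokernel splits.
\end{proof}

\subsection{A theorem of Kunz type}
\begin{definition}
A local ring $(R,\mm)$ is \textbf{radically bounded} if there is $n$ such that every finitely generated proper ideal is contained in $\sqrt{(x_1,\dots,x_n)}$ for some $x_1,\dots,x_n\in\mm$.
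\end{definition}

This holds if $\mm$ is the radical of a finitely generated ideal. It holds if $R$ has finite Krull dimension $d$, because then every finitely generated ideal has the same radical as an ideal with $d+1$ generators \cite{He84}. It also holds if $R$ is essentially of finite type over a valuation ring $V$. Indeed, we may take $V\to R$ to be local, and choose $y_1,\dots,y_r\in\mm$ generating the maximal ideal of the noetherian ring $R/\mm_VR$. Every finitely generated proper ideal then lies in $(t,y_1,\dots,y_r)$ for some $t\in\mm_V$.

In the next theorem, the new ingredient is the implication (i)$\Rightarrow$(iv). The argument for (v)$\Rightarrow$(ii) follows Bhatt, Iyengar and Ma \cite{BIM}. For algebras over valuation rings, compare \cite[\S 1.4]{Ly}.

\begin{thm}\label{T:kunz}
Let $(R,\mm,k)$ be a radically bounded coherent local ring of characteristic $p$. The following are equivalent:
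\begin{enumerate}
\item[(i)] $R$ is regular,
\item[(ii)] $R$ has finite weak global dimension,
\item[(iii)] the Frobenius endomorphism of $R$ is flat,
\item[(iv)] $R$ is a domain and $R^+$ is flat over $R$,
\item[(v)] there is a perfect $R$-algebra $P$ of finite flat dimension with $\mm P\neq P$.
\end{enumerate}
\end{thm}
\begin{proof}
Coherence gives (ii)$\Rightarrow$(i). Condition (i) implies (iii) and (iv) by Corollary~\ref{C:frobenius} and Theorem~\ref{T:flat}. Conditions (iii) and (iv) imply (v), with $P$ the perfection of $R$ and $P=R^+$, respectively.

Assume (v). For an element $x$ of a perfect ring, the radical of $(x)$ is the flat ideal $(x^{1/p^\infty})$, and the quotient by it is again perfect; see the proof of \cite[Lemma 3.16]{BS17}. By induction, $P/\sqrt{(x_1,\dots,x_n)P}$ has flat dimension at most $n$ over $P$. Since $R$ is radically bounded, $P/\sqrt{\mm P}$ is a direct limit of such quotients with $n$ fixed. It therefore has finite flat dimension over $P$, and hence over $R$. But it is a non-zero vector space over $k$, so $k$ has finite flat dimension $d$. The minimal free resolution of any finitely presented module then has length at most $d$, and (ii) follows.
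\end{proof}

\subsection{Purity of the branch locus}
\begin{cor}\label{C:purity}
Let $R$ be a coherent regular domain of characteristic $p$. Let $J$ be a finitely generated ideal with $\depth_J(R)\geq2$, and put $U=\Spec(R)\setminus V(J)$. Then restriction is an equivalence between the categories of finite \'etale schemes over $\Spec(R)$ and over $U$.
\end{cor}
\begin{proof}
The depth condition says that $\Gamma(U,\mathcal{O})=R$. Global sections of quasi-compact separated schemes commute with flat base change. Hence a finite \'etale $R$-algebra is the ring of global sections of its restriction to $U$, and restriction is fully faithful.

Let $X\to U$ be finite \'etale of degree $d$, and put $S=\Gamma(X,\mathcal{O})$. Then $\Spec(S)$ restricts to $X$ over $U$. The base change $U^+$ of $U$ to $R^+$ is a normal integral scheme with algebraically closed function field. So $X\times_UU^+$ is a disjoint union of $d$ copies of $U^+$. By Theorem~\ref{T:flat} and flat base change,
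$$S\otimes_RR^+\simeq\Gamma(U^+,\mathcal{O})^d\simeq(R^+)^d.$$
By faithfully flat descent, $S$ is finite \'etale over $R$.
\end{proof}

\subsection{The Brian\c{c}on--Skoda theorem}
Let $\overline{I}$ denote the integral closure of an ideal $I$. We use the following result of Hochster and Huneke \cite[Theorem 7.1]{HH95}: if $T$ is a domain of finite type over $\Fp$ and $I\subseteq T$ is an ideal with $n$ generators, then $\overline{I^{n+k}}\subseteq I^{k+1}T^+$ for all $k\geq0$.

\begin{cor}\label{C:BS}
Let $R$ be a coherent regular ring of characteristic $p$, and let $I$ be an ideal with $n$ generators. Then $\overline{I^{n+k}}\subseteq I^{k+1}$ for all $k\geq0$.
\end{cor}
\begin{proof}
We may assume that $R$ is local, hence a domain. Let $z\in\overline{I^{n+k}}$. The generators of $I$, the element $z$ and its equation of integral dependence are defined over a subring $T\subseteq R$ of finite type over $\Fp$. Embedding $T^+$ into $R^+$, we get $z\in I^{k+1}R^+\cap R$. This ideal is $I^{k+1}$ by Theorem~\ref{T:flat}.
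\end{proof}

\section{Mixed characteristic and examples}\label{S:mixed}

\subsection{Perfectoid covers}
Let $R$ be a $p$-torsion-free ring. We call $R$ \textbf{quasisyntomic at $p$} if the cotangent complex of $R/pR$ over $\Fp$ has Tor-amplitude in $[-1,0]$. A ring is \textbf{absolutely integrally closed} if every monic polynomial over it is a product of monic linear factors. We need the following results on prisms and perfectoid rings.

\begin{fact}\label{F:prism}
\begin{enumerate}
\item[(i)] If $R$ is quasisyntomic at $p$, then there are a prism $(A,(d))$ and a ring map $R\to A/dA$ such that $p$ is a non-zero-divisor on $A$, $d$ is a non-zero-divisor on $A/pA$, and $R/pR\to A/(p,d)$ is faithfully flat. This is \cite[Proposition 7.11]{BS22}, applied to the $p$-completion of $R$ and the prism $(\mathbb{Z}_p[[u]],(u-p))$.
\item[(ii)] The completed perfection $A_\infty$ of such a prism gives a $p$-torsion-free perfectoid ring $B_0=A_\infty/dA_\infty$, with $B_0/pB_0=(A/pA)_{\mathrm{perf}}/(d)$; see \cite[Lemma 3.9 and Theorem 3.10]{BS22}.
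\item[(iii)] Every perfectoid ring has a $p$-completely faithfully flat map to an absolutely integrally closed perfectoid ring. This is Andr\'e's flatness lemma in the form of \cite[Theorem 7.14]{BS22}.
\item[(iv)] Perfectoid rings are reduced \cite[\S 2.1.3]{CS}.
\end{enumerate}
\end{fact}

\begin{prop}\label{P:cover}
Let $(R,\mm)$ be a coherent regular local ring of mixed characteristic $(0,p)$ which is quasisyntomic at $p$. Then there is a reduced absolutely integrally closed $R$-algebra $B$ such that $B/p^nB$ is faithfully flat over $R/p^nR$ for all $n\geq1$.
\end{prop}
\begin{proof}
Take $A$ and $B_0$ as in Fact~\ref{F:prism}. Let $J\subseteq R$ be a finitely generated ideal with $p\in\sqrt J$, and put $c=\depth_J(R)$. Let $J'\subseteq A/pA$ be generated by $d$ and by lifts of the images of generators of $J$.

By Lemma~\ref{L:cech}(iii) and flatness, $\depth_J(A/(p,d))\geq c-1$. The same lemma gives $\depth_{J'}(A/pA)\geq c$. Restriction along Frobenius does not change depth, and local cohomology commutes with direct limits. Hence $\depth_{J'}((A/pA)_{\mathrm{perf}})\geq c$. The element $d$ remains a non-zero-divisor on the perfection. Two further applications of Lemma~\ref{L:cech}(iii) give $\depth_J(B_0/pB_0)\geq c-1$ and $\depth_J(B_0)\geq c$.

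By Proposition~\ref{P:criterion}, the functor $-\otimes_RB_0$ is exact on finitely presented $R/p^nR$-modules. So $B_0/p^nB_0$ is flat over $R/p^nR$. It is faithfully flat, because $B_0/pB_0$ and $A/(p,d)$ have the same spectrum. Now apply Fact~\ref{F:prism}(iii) and (iv) to $B_0$.
\end{proof}

\subsection{Splitting}
The direct summand theorem is deduced from the flatness lemma in \cite{An}. As in \cite{Ma}, we make this deduction without using almost purity.

\begin{thm}\label{T:mixed}
Let $R$ be a coherent regular ring. Suppose that each localization $R_\pp$ of mixed characteristic $(0,p)$ satisfies the following two conditions:
\begin{enumerate}
\item[(i)] $R_\pp$ is quasisyntomic at $p$,
\item[(ii)] $\bigcap_nI^nM=0$ for every finitely generated proper ideal $I$ of $R_\pp$ and every finitely presented $R_\pp$-module $M$.
\end{enumerate}
Then every integral ring extension $R\subseteq S$ is pure. If $S$ is a finitely presented $R$-module, then $R$ is a direct summand of $S$.
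\end{thm}
\begin{proof}
As before, it suffices to prove purity. Suppose that $M$ is finitely presented and that $0\neq\xi\in M$ maps to zero in $M\otimes_RS$. We may assume that $S=R[s_1,\dots,s_r]$.

The ideal $I=\Ann(\xi)$ is finitely generated. Localizing at a prime minimal over it, we may assume that $(R,\mm)$ is local and $\sqrt I=\mm$. By Theorem~\ref{T:summand}, the ring $R$ has mixed characteristic $(0,p)$. Using (ii), replace $M$ by a quotient $M/I^nM$ in which $\xi$ is still non-zero, and let $\fb$ be the new annihilator of $\xi$. Then $\fb$ is a finitely generated proper ideal, and $M$ is killed by a power of $\fb$ and by a power of $p$.

Take $B$ as in Proposition~\ref{P:cover}, and put $N=M\otimes_RB$. The element $\xi\otimes1\in N$ has annihilator $\fb B\neq B$.

Choose monic polynomials $f_j\in R[Z]$ with $f_j(s_j)=0$, and factor each of them over $B$. Let $\Sigma_0$ be the finite set of ways to select one linear factor from each $f_j$. For $\sigma\in\Sigma_0$, let $a_\sigma\in B^r$ be the corresponding tuple of roots. Let $\fa_\sigma\subseteq B$ be generated by the elements $h(a_\sigma)$, where $h$ runs through the kernel of $R[Z_1,\dots,Z_r]\to S$. Then $B/\fa_\sigma$ is an $S$-algebra, and therefore
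\begin{equation}\label{E:xi}
\xi\otimes1\in\fa_\sigma N\quad\text{for all }\sigma\in\Sigma_0.
\end{equation}
The map $\Spec(B\otimes_RS)\to\Spec(B)$ is surjective, so each prime of $B$ contains some $\fa_\sigma$.

For every element of $\fa_\sigma$ choose a compatible system of $p$-power roots in $B$, and let $J_\sigma$ be the ideal generated by all these roots. Then $J_\sigma^2=J_\sigma$ and $\fa_\sigma\subseteq J_\sigma\subseteq\sqrt{\fa_\sigma}$. The product of all the $J_\sigma$ lies in every prime of $B$. It is thus zero, since $B$ is reduced.

Choose $\Sigma\subseteq\Sigma_0$ minimal such that $\prod_{\sigma\in\Sigma}J_\sigma$ kills $N$. As $N\neq0$, there is some $\tau\in\Sigma$. Put $J=\prod_{\sigma\in\Sigma\setminus\{\tau\}}J_\sigma$. By \eqref{E:xi}, the ideal $J$ kills $\xi\otimes1$, so $J\subseteq\fb B$. Since $J$ is idempotent, $J\subseteq\fb^mB$ for all $m$. Hence $JN=0$, which contradicts the minimality of $\Sigma$.
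\end{proof}

We do not know whether conditions (i) and (ii) can be omitted.

\subsection{Examples}
\begin{example}
Coherent regularity in Theorems~\ref{T:flat} and \ref{T:summand} cannot be replaced by finite global dimension together with flatness of Frobenius. Let $R$ be the perfection of the domain $\Fp+t\,\mathbb{F}_{p^2}[t]$. Its Frobenius is bijective. Like every perfection of an algebra of finite type over $\Fp$, it has finite global dimension \cite[Remark 11.6]{BS17}. For $a\in\mathbb{F}_{p^2}\setminus\Fp$, the element $at$ belongs to $tR^+\cap R$ but not to $tR$. So $R\to R^+$ is not pure.
\end{example}

\begin{example}
It is well known that Theorem~\ref{T:flat} fails in characteristic zero. Let $S$ be a three-dimensional normal domain of finite type over $\mathbb{Q}$ which is not Cohen--Macaulay, and let $R=\mathbb{Q}[x,y,z]\subseteq S$ be a Noether normalization. The trace makes $S$ a direct summand of $R^+$. Since $S$ is not flat over $R$, neither is $R^+$.
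\end{example}

\begin{example}\label{E:val}
Let $V$ be a valuation domain with primes $0\subsetneq\pp\subsetneq\mm$. Choose $0\neq s\in\pp$ and $t\in\mm\setminus\pp$, so that $s\in\bigcap_nt^nV$. If $V$ has characteristic $p$, then $s\cdot1^{p^e}\in(t^{p^e})$ for all $e$. The usual definition would thus place $1$ in the tight closure of $tV$, although Theorem~\ref{T:flat} applies to $V$. If $V$ has mixed characteristic, then it violates condition (ii) of Theorem~\ref{T:mixed}, while its finite extensions split by \cite{AD}. So this condition is not necessary for the conclusion.
\end{example}

\end{document}
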